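\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ta}{\Theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\heat}{(\partial_t-\Delta)}

\begin{document}

\title[The sharp angle condition]{The Sharp Angle Condition for Mean Curvature Flows of Graphs in Warped Product Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the optimal lower bound on the angle function which forces the mean curvature flow of a geodesic graph of height at most $a$ in a warped product to converge smoothly to the totally geodesic slice. We remove the curvature hypothesis from a theorem of Huang, Zhang and Zhou, and lower their bound for every $a$ when that hypothesis holds. We find the exact asymptotics of the optimal bound as $a\to0$, its order as $a\to\infty$ for asymptotically hyperbolic ends, and its supremum over Fuchsian manifolds of all dimensions. In each case sharpness is shown by graphs which become singular in finite time. In particular, such graphs exist in every Fuchsian manifold.
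\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Main Theorem}
Closed hypersurfaces $S(t)$ move by mean curvature flow if
\begin{equation}\label{mcf}
\partial_tF=-H\nu,\qquad F(\cdot,0)=F_0,
\end{equation}
where $\nu$ is a unit normal and $H$ is the sum of the principal curvatures. In Euclidean space every such flow becomes singular. In a warped product it may instead converge to a totally geodesic slice, and we ask how steep the initial hypersurface is allowed to be.

Let $N$ be a closed connected Riemannian manifold of dimension $m=n-1\ge2$. Give $M=N\times(-\bar r,\bar r)$ the metric $dr^2+h(r)^2g_N$, where $h$ is smooth and positive. Write $N(r)$ for the slices and $k=h'/h$ for their principal curvature. The conditions used in \cite{HZZ} are:
\begin{enumerate}
\item[(C0)] $Ric_N\ge m\rho\,g_N$;
\item[(C1)] $h(0)=1$ and $h'(0)=0$;
\item[(C2)] $rh'(r)>0$ for $r\neq0$;
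\item[(C3)] $hh''-h'^2+\rho\ge\max\{0,\rho\}$.
\end{enumerate}
We always assume (C1--2). Condition (C0) holds for some $\rho$, and is a restriction only together with (C3). The \emph{Fuchsian} case is that of a hyperbolic $N$ and $h=\cosh r$. It satisfies all four conditions.

A \emph{graph} is a hypersurface $\{r=u(x)\}$ with $u\in C^\infty(N)$. Its angle function is $\ta=\langle\nu,\partial_r\rangle=(1+h^{-2}|\nabla^Nu|^2)^{-1/2}$.

\begin{Def}
A graph is \emph{regular} if its flow exists for all time, remains a graph and converges smoothly to $N(0)$. It is \emph{singular} if its flow has finite maximal existence time. For $0<a<\bar r$, let $\ta_*(a)$ be the supremum of $\min\ta$ over the non-regular graphs with $|u|\le a$, and let $\ta_s(a)$ be the supremum over the singular ones (with $\sup\emptyset=0$).
\end{Def}

Both functions are nondecreasing, and $\ta_s\le\ta_*$. The inequality $\min\ta>\ta_*(a)$ is the optimal angle condition at height $a$. Extending the Fuchsian result of Huang, Lin and Zhang \cite{HLZ}, Huang, Zhang and Zhou \cite[Theorem 1.2]{HZZ} proved under (C0--3) that
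\begin{equation}\label{old}
\ta_*(a)\le\sqrt{1-h(a)^{-2}},
\end{equation}
with continuous convergence when $\min\ta$ equals the right side. Their argument controls both sides of $N(0)$ by $h(a)$, so we read \eqref{old} as a statement about even $h$; see \S\ref{remarks} for other $h$. Put
\[
\mu(a)=\max_{|r|\le a}\,(a-|r|)\,|k(r)|,\qquad
\sigma_0(a)=\sqrt{\frac{n-2}{2}}\;\frac{\mu(a)}{\sqrt{\log(1/\mu(a))}},
\]
the latter for small $a$.

\begin{theorem}\label{main}
Let $M^n$ satisfy (C1--2).
\begin{enumerate}
\item $\ta_*(a)<1$ for every $a\in(0,\bar r)$, and $\ta_*(a)\le(1+o(1))\sigma_0(a)$ as $a\to0$.
\item If $k$ is nondecreasing near $0$, as it is under (C3), then
\[
\lim_{a\to0}\frac{\ta_s(a)}{\sigma_0(a)}=\lim_{a\to0}\frac{\ta_*(a)}{\sigma_0(a)}=1 .
\]
\item If $h$ is even and (C0), (C3) hold, then for every $a\in(0,\bar r)$
\[
\ta_*(a)<\sigma_n(a):=\sqrt{1-\frac{n-1}{(n-2)h(a)^2+1}}<\sqrt{1-\frac1{h(a)^2}} .
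\]
\end{enumerate}
\end{theorem}

When $h''(0)>0$ we have $\mu(a)\sim h''(0)a^2/4$, and (2) reads
\[
\ta_s(a)\sim\ta_*(a)\sim\frac{\sqrt{n-2}}{8}\,h''(0)\,\frac{a^2}{\sqrt{\log(1/a)}},
\]
whereas the bound \eqref{old} is of order $a$. Part (3) also gives smooth convergence in the equality case of \cite{HZZ}. The next two results show how close (3) is to optimal when $a$ is not small.

\begin{theorem}\label{large}
Suppose that $\bar r=\infty$, and that $k\to\kappa\in(0,\infty)$ and $k'\to0$ as $r\to+\infty$. Then $1-\ta_s(a)^2\le Ch(a)^{-2}$ for all large $a$, with $C$ depending only on $M$.
\end{theorem}

\begin{theorem}\label{dim}
For every $a>0$, the supremum of $\ta_s(a)$ over Fuchsian manifolds of all dimensions is $\tanh a$, and so is that of $\ta_*(a)$. Thus the right side of \eqref{old} is the best bound depending on $h(a)$ alone, although it is not optimal in any fixed dimension.
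\end{theorem}

\begin{cor}\label{fuchs}
In a Fuchsian manifold, for $\ta=\ta_*(a)$ and for $\ta=\ta_s(a)$, the quantity $\ta/\sqrt{1-\ta^2}$ lies between two positive constant multiples of $(\cosh a-1)/\sqrt{\log(2+1/a)}$ for all $a>0$.
\end{cor}

Loss of the graph property was known in particular examples: that of Unterberger in hyperbolic space (see \cite{BM}), and that of Fujihara \cite{Fuj}. Zhou \cite[Appendix A]{Zho} has an example which also becomes singular. Whether graphs become singular in the present setting is discussed, and left open, in \cite[\S4]{HLZ} and \cite[\S3.5]{HZZ}. On the positive side, Fujihara \cite{Fuj} treats flows escaping to infinity. Fujihara and Koike \cite{FK} treat invariant graphs over compact rank one symmetric spaces; in \S\ref{remarks} we obtain their gradient criterion without symmetry.

A recent preprint of Lam and Lin \cite[Theorem 1.1]{LL} asserts, in its unforced case, that every graph in a Fuchsian three-manifold is regular. This is incompatible with Theorem \ref{main}(2). The discrepancy appears to come from the scalar equation analysed there, $u_t=-H\ta$. That formula gives the change of height along normal trajectories, while over a fixed point of $N$ one has $u_t=-H/\ta$.

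\subsection{Outline of the paper}
Section 2 collects the evolution equations and the barrier tools. Theorem \ref{main} is proved in Section 3. Section 4 contains the proofs of the other results, followed by some applications.

\section{Preliminaries}

\subsection{Evolution equations}
We write $\nabla,\Delta$ for the operators of $S(t)$, $A$ for its shape operator, and $u=r|_{S(t)}$. Primes denote derivatives in $r$. Let $v$ be a $g_N$-unit vector parallel to the horizontal part of $\nu$. Then $|\nabla u|^2=1-\ta^2$ and $\nabla\ta=A(\nabla u)-k\ta\nabla u$. By \cite[Corollary 2.6, Theorem 3.1]{HZZ}, in any warped product,
\begin{align}
\heat u&=-k(m-1+\ta^2),\label{equ}\\
\heat\ta&=|A|^2\ta+2k(\langle\nabla u,\nabla\ta\rangle-H)+mk^2\ta\label{eqta}\\
&\qquad+\ta(1-\ta^2)\big(mk'+h^{-2}Ric_N(v,v)\big).\notag
\end{align}
The last bracket is at least $E(r):=m(k'+\rho h^{-2})$. Condition (C3) says precisely that $k'\ge0$ and $E\ge0$.

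The slices $N(R(t))$ with $\dot R=-mk(R)$ solve \eqref{mcf}, and $R(t)\to0$. By the avoidance principle, any flow stays between two such solutions. While $\ta\ge c>0$, the graph function solves a uniformly parabolic quasilinear equation with bounded gradient. Its higher derivatives are then bounded \cite{LSU}, and the flow continues. In particular, a graph is regular if $\ta\ge c>0$ for as long as its flow exists.

\subsection{Tubes as barriers}
Let $\tau\in C^2(N)$, and let $P(r,t)$ be $C^2$ in $r$ and $C^1$ in $t$. A \emph{contact point} is a point of $S(t)$ at which $U=\tau-P$ and its tangential gradient vanish. Here $S(t)$ need not be a graph. Put
\begin{gather*}
J=\Delta^N\tau-(1-\ta^2)\,\mathrm{Hess}^N\tau(v,v),\\
\cR=-h^{-2}J+mkP'+(1-\ta^2)(P''+kP').
\end{gather*}

\begin{lem}\label{tube}
At a contact point,
\begin{equation}\label{contact}
\ta^2|\nabla^N\tau|^2=(1-\ta^2)h^2P'^2,\qquad \heat U=\cR-P_t .
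\end{equation}
Consequently, if $\tau<P$ on $S(t)\cap(N\times I)$ initially and over the endpoints of a compact interval $I$, and $P_t>\cR$ at all contact points, then $\tau<P$ persists. The same holds with both inequalities reversed.
\end{lem}

\begin{proof}
Write $\overline\nabla U=\alpha\nu$. Then $P'=-\alpha\ta$ and $h^{-2}|\nabla^N\tau|^2=\alpha^2(1-\ta^2)$, which gives the first identity. Also $\ta\,\nu(\tau)=-(1-\ta^2)P'$. The ambient Hessians of $\tau$ and $P$ are
\[
\mathrm{Hess}^N\tau-k(dr\otimes d\tau+d\tau\otimes dr),\qquad P''dr^2+kP'h^2g_N .
\]
Their traces over $TS(t)$ are $h^{-2}J-2k(1-\ta^2)P'$ and $(1-\ta^2)P''+k(m-1+\ta^2)P'$. Along the flow, $\heat U$ is the partial derivative $U_t$ minus the tangential trace of the Hessian, which gives the second identity. For the last statement, consider a first zero of $U$.
\end{proof}

As in the classical neckpinch examples \cite{Gra2}, singularities will be detected by combining an outer and an inner barrier.

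\begin{lem}\label{top}
Let $S(t)$, $0\le t\le t_*$, be a smooth flow starting from a graph $S_0$. Let $p_\pm(t)\notin S(t)$ be continuous paths, with $p_+(0)$ below $S_0$ and $p_-(0)$ above $S_0$. Then $S(t_*)$ meets $N(r_1)$ whenever $r(p_-(t_*))\le r_1\le r(p_+(t_*))$.
\end{lem}

\begin{proof}
The mod $2$ intersection number of $S(t)$ with the upward vertical ray from $p_+(t)$ is constant, hence $1$. So $S(t_*)$ has a point above $p_+(t_*)$, and likewise one below $p_-(t_*)$. It is connected.
\end{proof}

\subsection{An arrival time function on $N$}
A sufficiently small geodesic sphere in $N$ shrinks under mean curvature flow to a point $o$ in finite time. After rescaling in normal coordinates at $o$, it converges smoothly to a round sphere. This is \cite[Theorem 1.1]{Hui} for $m\ge3$, and \cite{Gra1,Zhu} for $m=2$. The following consequence is well known in Euclidean space.

\begin{lem}\label{arrival}
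There is $\tau\in C^2(N)$, smooth and positive away from $o$, with $\tau(o)=0$ and $\mathrm{Hess}^N\tau(o)=g_N/(m-1)$, such that $1\le J\le1+2\ta^2$ at all contact points lying over a neighbourhood of $o$.
\end{lem}

\begin{proof}
In this proof $H,A$ refer to the shrinking hypersurfaces in $N$. Smooth convergence to a round sphere, together with $H_t=\Delta H+(|A|^2+Ric_N)H$, gives
\[
H\to\infty,\qquad \frac AH\to\frac{\mathrm{Id}}{m-1},\qquad \frac{|\nabla H|}{H^2}\to0,\qquad \frac{H_t}{H^3}\to\frac1{m-1}.
\]
So at late times these hypersurfaces foliate a punctured neighbourhood of $o$. Let $\tau$ be the time remaining until extinction, extended smoothly and positively to the rest of $N$. Near $o$ we have $\nabla^N\tau=w/H$, with $w$ the outer normal, and $\Delta^N\tau-\mathrm{Hess}^N\tau(w,w)=1$.

The tangential, mixed and normal parts of the Hessian are $A/H$, $-\nabla H/H^2$ and $H_t/H^3$. Hence $\tau$ is $C^2$ at $o$, with the stated Hessian. At a contact point not over $o$ we have $v=\pm w$, so $J=1+\ta^2\,\mathrm{Hess}^N\tau(w,w)$. Over $o$ we have $J=1+\ta^2/(m-1)$.
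\end{proof}

\section{Proof of Main Theorem}

\subsection{A comparison principle for the angle function}
We compare $\ta$ with a function of height and time. Height-dependent test functions are familiar from interior gradient estimates \cite{EH}. The observation that one principal curvature is determined at a minimum of $\ta$ appears in \cite[\S4]{HLZ}. For $0<\psi<1$ set
\[
\cQ\psi=(1-\psi^2)\psi''+\psi\psi'^2+k(m-1+\psi^2)\Big(\psi'-k\frac{1-\psi^2}{\psi}\Big)+E\psi(1-\psi^2).
\]

\begin{pro}\label{comp}
Let $S_0$ be a graph with $|u|\le a$, and let $\psi:[-a,a]\times[0,t_1]\to(0,1)$ be smooth. Suppose that $\psi_t<\cQ\psi$ at each $(r,t)$ with $t>0$ for which $S(t)$ meets $N(r)$. If $\ta>\psi(u,0)$ on $S_0$, then the flow exists on $[0,t_1]$ and $\ta>\psi(u,t)$ there.
\end{pro}

\begin{proof}
It suffices to rule out a first zero of $\ta-\psi(u,t)$. At such a point $\nabla u\ne0$, since $\ta<1$, and $\nabla\ta=\psi'\nabla u$. Hence $\nabla u$ is a principal direction, with curvature $\lambda_1=\psi'+k\psi$. Each other principal curvature satisfies $\psi\lambda_i^2-2k\lambda_i\ge-k^2/\psi$. By \eqref{eqta},
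\begin{align*}
\heat\ta&\ge\psi\lambda_1^2-2k\lambda_1-\frac{(m-1)k^2}{\psi}+2k\psi'(1-\psi^2)+mk^2\psi+E\psi(1-\psi^2)\\
&=\psi\psi'^2-k^2(m-1+\psi^2)\frac{1-\psi^2}{\psi}+E\psi(1-\psi^2).
\end{align*}
By \eqref{equ}, $\heat\psi(u,t)=\psi_t-k(m-1+\psi^2)\psi'-(1-\psi^2)\psi''$. So $\heat(\ta-\psi)\ge\cQ\psi-\psi_t>0$, which is impossible at a first zero.
\end{proof}

\begin{cor}\label{slab}
For each $\delta\in(0,\frac14]$, we have $\ta_*(a)\le2\delta$ for all small $a$.
\end{cor}

\begin{proof}
Take $\psi=\delta(1+r^2/a^2)$. Since $k\psi'\ge0$, we have $\cQ\psi\ge\frac32\delta a^{-2}-mk^2/\delta-2\delta|E|>0$ for small $a$. So an initial bound $\ta>2\delta$ gives $\ta>\delta$ for all time.
\end{proof}

\subsection{Gradient estimate in a thin slab}
In this subsection and the next, $\mu=\mu(a)$, $L=\log(1/\mu)$, and $o(\cdot)$ refers to $a\to0$. Constants $C,c$ depend only on $M$ and on a small parameter $\eps$. The barrier below reflects two competing effects: $\ta^2$ decreases at a rate of about $2(m-1)k^2$, while positivity spreads from the faces $r=\pm a$ like a Gaussian.

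\begin{pro}\label{upper}
$\ta_*(a)\le(1+o(1))\sigma_0(a)$.
\end{pro}

\begin{proof}
Fix $\eps\in(0,\frac14)$ and put $b=a+\mu$. Fix a smooth $\chi$ on $[-1,1]$ with $1-|s|\le\chi(s)\le(1+\eps)(1-|s|)$, and let $\ell(r)=b\chi(r/b)$. For small $a$ and $|r|\le a$,
\begin{equation}\label{ell}
\ell|k|\le(1+2\eps)\mu,\qquad |\ell'|+|\ell\ell''|\le C .
\end{equation}
Fix a smooth, positive, nonincreasing $\Phi$ on $[0,\infty)$ which is constant on $[2,\infty)$ and satisfies $\Phi(s)^2=(1+2\eps)^3(1+3\eps-s)$ for $s\le1+2\eps$. Let
\[
\varphi(\xi)=\exp\Big(-\frac{(\xi+2)^2}{4(1-\eps)}\Big).
\]
For $\xi\ge0$ one computes $\varphi''>0$ and $(1-\eps)\varphi''+\frac\xi2\varphi'\ge\frac12\varphi$. On $[-a,a]\times[0,b^2]$ define $\psi=f+G$, where
\[
f=\sigma_0\Phi(s),\quad s=\frac{4Lt}{\ell^2},\qquad
G=\eps\varphi\Big(\frac{b-r}{\sqrt t}\Big)+\eps\varphi\Big(\frac{b+r}{\sqrt t}\Big).
\]
Since $b>a$, the function $G$ extends smoothly by $0$ to $t=0$. For small $a$ we have $\psi\le\eps$, so $(1-\psi^2)G''-G_t\ge G/(2t)$. Also $kG'\ge0$, because $G$ is even and convex in $r$. By \eqref{ell}, $|f''|+|kf'|\le C\sigma_0/\ell^2$, and these terms vanish when $t\ge\ell^2$. Therefore
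\begin{equation}\label{sub}
\cQ\psi-\psi_t\ge\frac G{4t}-f_t-\frac{C\sigma_0}{\max\{\ell^2,t\}}-(1+\eps)(m-1)\frac{k^2}{\psi}.
\end{equation}

Suppose $s\le1+2\eps$. Since $\sigma_0^2=(m-1)\mu^2/(2L)$, we have $-f_t=(m-1)(1+2\eps)^3\mu^2/(\ell^2f)$. By \eqref{ell}, this exceeds the last term of \eqref{sub} by at least $\eps\mu^2/(\ell^2f)\ge cL\sigma_0/\ell^2$. As $L\to\infty$, the right side of \eqref{sub} is positive.

Suppose $s\ge1+2\eps$. Then $(b-|r|)^2/t\le4L/(1+2\eps)$. As $(1-\eps)(1+2\eps)>1$, it follows that $G/\mu\to\infty$ uniformly, so $\sigma_0=o(G)$. Moreover $tk^2=o(G^2)$. Indeed, if $t\le\ell^2$ then $tk^2\le4\mu^2$, and if $t\ge\ell^2$ then $G\ge\eps\varphi(1)$ while $tk^2\to0$. Since $f_t\le0$ and $\psi\ge G$, the right side of \eqref{sub} is again positive.

Now $\psi(\cdot,0)\le(1+3\eps)^2\sigma_0$ and $\psi(\cdot,b^2)\ge\eps\varphi(1)$, and the last constant does not depend on $a$. Proposition \ref{comp} and Corollary \ref{slab} give $\ta_*(a)\le(1+3\eps)^2\sigma_0$ for small $a$.
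\end{proof}

\subsection{Singular graphs in a thin slab}
We build a thin spike which narrows upwards in the coordinates of $N$, so that it is a graph, but widens upwards in the metric of $M$, so that it pinches from below.

\begin{pro}\label{lower}
If $k$ is nondecreasing near $0$, then $\ta_s(a)\ge(1-o(1))\sigma_0(a)$.
\end{pro}

\begin{proof}
\emph{Step 1: the initial graph.} Fix $\eps\in(0,\frac1{20})$. After a reflection, the maximum defining $\mu$ is attained at some $r_0\in(0,a)$. Put $d=a-r_0$ and $I=\{|r-r_0|\le(1-\eps)d\}$. Then $k\ge\mu/d$ on $[r_0,a]$, and $|k|\le\mu/(\eps d)$ on $I$. Set
\[
T=(1-12\eps)\frac{d^2}{4L},\qquad P_0(r)=T\Big(1-2(1-\eps)\mu\,\frac{r-r_0}{d}\Big).
\]
Take $\tau$ from Lemma \ref{arrival}, and let $S_0$ be the graph of $\Upsilon(\tau)$. Here $\Upsilon:\mathbb R\to[r_0-d,a]$ is smooth and nonincreasing, equals $P_0^{-1}$ near $P_0(I)$, is locally constant outside $P_0([r_0-d,a])$, and satisfies $|\Upsilon'|\le1/|P_0'|$. Thus $S_0$ is smooth, has $|u|\le a$, and equals $\{\tau=P_0\}$ in $N\times I$.

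Near $o$ we have $|\nabla^N\tau|^2\sim2\tau/(m-1)$, and $\tau\sim T$ wherever $\Upsilon'\ne0$. Hence
\[
\min_{S_0}\ta\ge(1-o(1))\,|P_0'|\sqrt{\frac{m-1}{2T}}=(1-o(1))(1-\eps)\sqrt{1-12\eps}\;\sigma_0 .
\]
It remains to show that $S_0$ is singular for small $a$. Suppose its flow is smooth on $[0,2T]$.

Comparison with small spheres keeps $S(t)$ within distance $C\sqrt T=o(d)$ of $S_0$. Therefore
\begin{equation}\label{conf}
\tau\le CT\quad\text{on }S(t)\cap\{|r-r_0|\le(1-2\eps)d\},\quad t\le2T .
\end{equation}
In particular, Lemma \ref{arrival} applies at all contact points below.

Let $r_1\in\{r_0,r_0+\eps d\}$ and $T_1=T_1(r_1)=h(r_1)^2P_0(r_1)\sim T$. We claim that there is $C_*$, depending only on $M$ and $\eps$, such that for each $\delta\in(0,\eps)$ and all small $a$:
\begin{enumerate}
\item[(a)] $S(t)\cap N(r_1)=\emptyset$ at $t=T_1(1+C_*\delta\mu)$;
\item[(b)] $(o,r_1)\notin S(t)$ for $t\le T_1(1-C_*\delta\mu)$.
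\end{enumerate}

\emph{Step 2: notation.} Multiply $g_N,\tau,P_0$ by $h(r_1)^2$ and divide $h$ by $h(r_1)$. This changes neither $M$ nor the properties of $\tau$, and gives $h(r_1)=1$ and $P_0(r_1)=T_1$. Put $z=r-r_1$ and $\ell_1=(1-3\eps)d$. For a suitable $C_1$ independent of $\delta$, the function $q_1=C_1\sqrt{\delta^2+z^2/d^2}$ satisfies
\[
|h^{-2}-1|<\mu q_1,\qquad |P_0-T_1|<\mu T_1q_1\qquad(|z|\le\ell_1).
\]
Let $C_*=16C_1+4$. Put $\ell_2=\delta d$ and $q_2=2C_1\delta$, so that $q_1\le q_2/\sqrt2$ for $|z|\le\ell_2$. For $j=1,2$ and $s>0$ define
\[
\zeta_j=\mu(T_1+t)q_j+\delta\mu t,\qquad
G_j(z,s)=\sum_\pm\exp\Big(-\frac{(1-\eps)(\ell_j\pm z)^2}{4s}\Big).
\]
Since $T/d^2\to0$, for fixed $\delta$ we have
\begin{equation}\label{small}
|\zeta_j''|+|k\zeta_j'|+\zeta_j'^2/T+k^2T=o(\mu).
\end{equation}
Direct differentiation and the Cauchy--Schwarz inequality give, for $G=G_j$,
\begin{equation}\label{gauss}
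G''\le(1-\eps)G_s,\qquad G'^2\le GG_s,\qquad (m+1)|kG'|\le\tfrac\eps2G_s+Ck^2G .
\end{equation}
Also $G_j\le2$, and $G_j\ge1$ at $z=\pm\ell_j$. Finally, $(1-\eps)(1-4\eps)^2>(1+2\eps)(1-12\eps)$, so the choice of $T$ gives
\begin{equation}\label{tail}
G_1(z,s)=o(\mu)\qquad\text{for }|z|\le\eps d,\ s\le(1+2\eps)T_1 .
\end{equation}

\emph{Step 3: proof of (a).} For $|z|\le\ell_1$ and $t\le(1+\eps)T_1$ let
\[
P=T_1-t+\zeta_1+C_2T_1G_1(z,t+\eps T_1).
\]
Then $\tau<P$ on $S_0$. By \eqref{conf}, we can choose $C_2$ so that $\tau<P$ on $S(t)$ at $z=\pm\ell_1$. At a contact point $J\ge1$, so
\[
\cR\le-1+\mu q_1+\max\{P'',0\}+(m+1)|kP'|.
\]
By \eqref{small} and \eqref{gauss}, $P_t-\cR\ge\delta\mu-o(\mu)>0$. Hence $\tau<P$ persists. At $z=0$ and $t=T_1(1+C_*\delta\mu)$, \eqref{tail} gives
\[
P\le(3C_1+2-C_*)\delta\mu T_1+o(\mu T)<0 .
\]
Since $\tau\ge0$, this proves (a).

\emph{Step 4: proof of (b).} Put $\gamma_0=\eps/(24m)$, $\alpha=1+3/\gamma_0$, $\eta=\delta^2/(4\alpha)$ and $\lambda=T_1-t$. We use two stages. In stage $j$ the variable $\lambda$ decreases from $\Lambda_j$ to $\Lambda_{j+1}$, where
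\[
\Lambda_1=T_1,\qquad\Lambda_2=\eta T_1,\qquad\Lambda_3=C_*\delta\mu T_1 .
\]
On $|z|\le\ell_j$ the barrier is
\[
P_j=\lambda(1-\gamma)-\zeta_j,\qquad \gamma=(\Lambda_j/\lambda)^\alpha\,G_j\big(z,(1+\eps)\Lambda_j-\lambda\big).
\]
In both stages $\zeta_j\le\lambda/4$ for small $a$, and $P_j<0$ at $z=\pm\ell_j$.

Consider a contact point for $P=P_j$. There $P=\tau\ge0$, so $\gamma\le1$. With $G=G_j$ and $Z=\lambda\gamma G_s/G\ge0$, we have
\[
P_t=-1-(\alpha-1)\gamma-Z-\mu q_j-\delta\mu .
\]
Since $J\le1+2\ta^2$, we also have
\[
\cR\ge-1-\mu q_j-3\ta^2+\min\{P'',0\}-(m+1)|kP'|.
\]
Hence \eqref{small} and \eqref{gauss} give
\[
\cR-P_t\ge(\alpha-1)\gamma+\tfrac\eps2Z+\delta\mu-o(\mu)-3\ta^2 .
\]
If $\gamma\ge\gamma_0$, this is positive by the choice of $\alpha$. If $\gamma\le\gamma_0$, then $\tau\ge\lambda/2$. By \eqref{gauss}, $(\lambda\gamma')^2\le\lambda\gamma Z$, so \eqref{contact} yields
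\[
3\ta^2\le\frac{3mP'^2}{\tau}\le12m\gamma Z+\frac{12m\zeta_j'^2}{\lambda}\le\tfrac\eps2Z+o(\mu).
\]
The last step uses $\lambda\ge\eta T_1$ in stage 1 and $\zeta_2'=0$ in stage 2. Thus $P_t<\cR$ at every contact point.

Initially $P_1<P_0$, so $\tau>P_1$ on $S(t)$ throughout stage 1. In that stage $\gamma=o(\mu)$ for $|z|\le\ell_2$, by \eqref{tail}. As $\zeta_2-\zeta_1\ge c\delta\mu T_1$ there, we get $P_1>P_2$ at $\lambda=\Lambda_2$. Hence $\tau>P_2$ on $S(t)$ throughout stage 2.

In stage 2, at $z=0$, we have $G_2\le2e^{-\delta^2L/(2\eta)}=2\mu^{2\alpha}$ and $(\Lambda_2/\lambda)^\alpha=O(\mu^{-\alpha})$, so $\gamma=o(1)$. Therefore $P_j>0=\tau(o)$ at $z=0$ in both stages. This proves (b).

\emph{Step 5: conclusion.} On $[r_0,r_0+\eps d]$ we have $(\log h^2P_0)'\ge\eps\mu/d$. So
\[
T_1(r_0+\eps d)-T_1(r_0)\ge\eps^2\mu T .
\]
Choose $\delta$ with $3C_*\delta<\eps^2$, and let $t_*=T_1(r_0)(1+C_*\delta\mu)$. Let $x_1$ be a maximum point of $\tau$. By (b) and \eqref{conf}, the constant paths $p_+=(o,r_0+\eps d)$ and $p_-=(x_1,r_0)$ satisfy the hypotheses of Lemma \ref{top}. Thus $S(t_*)$ meets $N(r_0)$, contradicting (a).
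\end{proof}

\subsection{Completing the proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
The asymptotic statements are Propositions \ref{upper} and \ref{lower}.

To see that $\ta_*(a)<1$, choose $a_1$ with $\ta_*(a_1)\le\frac12$. Let $t_1$ be a time by which the flows of $N(\pm a)$ lie in $\{|r|\le a_1\}$. Define $\psi(t)$ by $1-\psi^2=\frac12e^{K(t-t_1)}$, with $K>2\max_{[-a,a]}(mk^2+|E|)$. Then $\psi_t<\cQ\psi$ and $\psi(t_1)>\frac12$. Proposition \ref{comp} gives $\ta_*(a)\le\psi(0)<1$.

For (3), let $N(R(t))$ be the flow of $N(a)$. Then $|u|\le R(t)$ and $k(u)^2\le k(R(t))^2$ on $S(t)$. Consider
\begin{equation}\label{ode}
\dot\psi=-k(R)^2(m-1+\psi^2)\frac{1-\psi^2}{\psi}.
\end{equation}
This equation conserves $h(R)^2(1-\psi^2)/(m-1+\psi^2)$, so $\psi=\sigma_n(R(t))$ is a solution.

Since $k$ is monotone, $\mu(a_1)\le\log h(a_1)$, whereas $\sigma_n(a_1)\ge c\sqrt{\log h(a_1)}$ for small $a_1$. By Proposition \ref{upper} there is $a_1<a$ with $\ta_*(a_1)<\sigma_n(a_1)$. Let $R(t_1)=a_1$.

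Subtract $\eps$ from the right side of \eqref{ode} and from the initial value $\sigma_n(a)$. For small $\eps$ the new solution still has $\psi(t_1)>\ta_*(a_1)$. As $E\ge0$, it satisfies $\psi_t<\cQ\psi$ for $|r|\le R(t)$. Hence $\ta_*(a)\le\sigma_n(a)-\eps$. The second inequality in (3) is equivalent to $h(a)>1$.
\end{proof}

\section{Large Heights and Large Dimensions}

\subsection{Large heights}
\begin{proof}[Proof of Theorem \ref{large}]
Rescale so that $\kappa=1$. Fix a smooth $\tau$ on $N$ which equals $\mathrm{dist}(\cdot,o)^2$ near a point $o$ and is positive elsewhere. There are $\tau_0>0$ and $C_0\ge1$ such that $|J|\le C_0$ and $|\nabla^N\tau|^2\le C_0\tau$ everywhere, and $J\ge1$ where $\tau\le\tau_0$.

We choose, in this order, $K$ large, $\delta$ small, $\ell$ small and $a$ large. Here $o(1)$ refers to $\ell\to0$, uniformly in large $a$. For $r>0$ put
\[
X(r,t)=\frac\delta4\exp\Big(-mt+\int_r^a\frac{ds}{k(s)}\Big),\qquad y=\frac1{h(r)} .
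\]
Then $X_t=mkX'$, so the level sets of $X$ are slices moving by \eqref{mcf}. Let $X_0=2+(\ell^{-2}\max\tau)^{2/5}$. Choose $\chi\in C^\infty(N)$, independent of $a$, with
\[
\big|\chi-\min\{\delta/2+\tau/\ell^2,\,X_0\}\big|<\delta/4 .
\]
Let $S_0$ be the graph $\{X(r,0)=\chi(x)\}$. Its graph function satisfies $a-C\le u\le a$ and $|\nabla^Nu|\le C$, with $C$ independent of $a$. Hence $1-\ta^2\le Ch(a)^{-2}$ on $S_0$, and it suffices to show that $S_0$ is singular.

Define $R(t)$ by $X(R(t),t)=1$, and put $\varsigma=1/(\ell h(R))$. Then $\dot\varsigma=mk(R)^2\varsigma$, and $\varsigma(0)$ is small. Let $\varsigma(t_*)=K$, and suppose the flow is smooth on $[0,t_*]$. It stays in the region $\delta/4\le X\le X_0+1$.

We have $R(t_*)\sim\log(1/\ell)$ and $\log X_0\sim\frac45\log(1/\ell)$. So $r\ge(\frac15-o(1))\log(1/\ell)$ in this region for $t\le t_*$. There $k=1+o(1)$ and $k'=o(1)$, and consequently
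\begin{gather}
y=\ell\varsigma X^{1+o(1)}\le2\ell\varsigma\max\{X,X^{9/8}\},\qquad y^2\le C\ell^{1/5}\varsigma^2,\label{y}\\
(X^j)''+k(X^j)'=j(j-1+o(1))X^j\qquad(j=1,\tfrac52).\label{Xj}
\end{gather}
Also, a term $-y^2$ in $P$ contributes $y^2\big(2mk^2-2(1-\ta^2)(k^2-k')\big)$ to $\cR$. This lies between $y^2$ and $4my^2$.

\emph{The outer barrier.} Let $\omega=\min\{1,72C_0\varsigma^2\}$, and define $B(t)$ by $\dot B=\frac74\omega B$, $B(0)=1$. Since $m\ge2$, we have $d\log B/d\log\varsigma\le\frac{15}{16}\omega$. So $B\le CK^{15/16}$, with $C$ depending only on $C_0$. Put
\[
W=\ell^2\big(BX+(BX)^{5/2}\big),\qquad D=-kW'\ge W,\qquad P=\ell^2+W-\frac{y^2}{8m}.
\]
On $S_0$ we have $\tau\le W$, so $\tau<P$ there when $a$ is large.

By \eqref{y}, $\ell y\le2\varsigma W$ and $y^2\le4\varsigma^2W$. At a contact point with $\varsigma\le1$ this gives $|P'|\ge W/3$, and then \eqref{contact} gives
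\[
1-\ta^2\le9C_0y^2(\ell^2+W)/W^2\le72C_0\varsigma^2 .
\]
So $1-\ta^2\le\omega$ at all contact points. If $J<1$ at such a point, then $\tau>\tau_0$ and $W\ge\tau_0/2$. Hence $J-\frac12\ge-CD$ in all cases.

Now $W_t-mkW'=\frac74\omega D$, and $W''+kW'\le\frac{13}8D$ by \eqref{Xj}. Therefore
\[
P_t-\cR\ge\tfrac18\omega D+y^2(J-\tfrac12)\ge D\big(\tfrac18\omega-Cy^2\big)>0
\]
by \eqref{y}. Thus $\tau<P$ on $S(t)$ for $t\le t_*$.

Define $r_1$ by $X(r_1,t_*)=4\sqrt{8m}/K$. Choose $K$ so large that $BX<1$ at $(r_1,t_*)$, and take $\delta<1/K$. At $(r_1,t_*)$ we then have $y^2/(8m)\ge4\ell^2$ by \eqref{y}, so $P<0$. Hence $S(t_*)$ misses $N(r_1)$.

Let $x_1$ be a maximum point of $\tau$. Along $p_-(t)=(x_1,R(t))$ we have $P=O(\ell^2)<\tau(x_1)$, so $p_-(t)\notin S(t)$. This path starts above $S_0$ and ends below height $r_1$.

\emph{The inner barrier.} Now take $P=\ell^2(X-\delta)-C_1y^2$ with $C_1=C_0+1$. Then $\tau>P$ on $S_0$. At a contact point, \eqref{Xj} gives
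\[
\cR-P_t\ge y^2-o(1)(1-\ta^2)\ell^2X .
\]
We claim that $(1-\ta^2)\ell^2X\le Cy^2$. This is clear if $\ell^2X\le8C_1y^2$. Otherwise $|P'|\ge\ell^2X/2$ and $\tau\le\ell^2X$, and the claim follows from \eqref{contact}. So $P_t<\cR$, and $\tau>P$ persists.

Let $p_+(t)$ be the point over $o$ where $X=2\delta$. There $P\ge\ell^2\delta(1-16C_1K^2\delta)>0$ for small $\delta$, so $p_+(t)\notin S(t)$. This path starts below $S_0$ and ends above height $r_1$. Lemma \ref{top} now gives a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fuchs}]
For small $a$ use Theorem \ref{main}(2). For large $a$ use Theorem \ref{main}(3) and Theorem \ref{large}. In between, use monotonicity and $0<\ta_s\le\ta_*<1$.
\end{proof}

\subsection{Large dimensions}
\begin{proof}[Proof of Theorem \ref{dim}]
The upper bound is Theorem \ref{main}(3). Fix $\sigma\in(0,\tanh a)$.

In $\mathbb H^{m+1}=\mathbb H^m\times\mathbb R$, let $s$ be the distance in $\mathbb H^m$ from a point $o$. Let $(\varrho,b)$ be Fermi coordinates about the vertical geodesic through $o$: $\varrho$ is the distance to it and $b$ is the height of the nearest point. Then
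\[
\sinh r=\cosh\varrho\sinh b,\qquad \tanh r=\cosh s\tanh b .
\]
The Hessian of $V=\log\cosh\varrho$ has eigenvalues $\cosh^{-2}\varrho$, $\tanh^2\varrho$, and $1$ with multiplicity $m-1$. The function $b$ is harmonic, and its gradient and Hessian have operator norm at most $1$. So along any mean curvature flow, and for any smooth $f$,
\begin{equation}\label{V}
0\le\heat(V+mt)\le1,\qquad|\heat f(b)|\le|\dot f|+|\ddot f| ,
\end{equation}
where dots denote derivatives in $b$.

A tube $\{\varrho=\mathrm{const}\}$ has $\ta=\tanh\varrho\tanh r$. Choose a point with $0<r<a$ at which this exceeds $\sigma$. Tilting the tube slightly there gives a piece $\{V=f_0(b),\ b_0\le b\le b_3\}$, with $b_0>0$, $f_0>0$ and $\dot f_0>0$, which is a graph $r=u(s)$ with $\ta>\sigma$. Extend $u$ to a smooth nonincreasing function with values in $(0,a)$, constant for small and for large $s$, keeping $\ta>\sigma$. The function $b$ decreases strictly along this profile. So the extended graph $S_0$ meets $\{b_0\le b\le b_3\}$ only in the given piece. None of these choices depends on $m$.

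On the set $\{b\ge b_0,\ r\le a\}$, both $s$ and $V$ are bounded independently of $m$; say $V\le V_0$. Closed hyperbolic manifolds exist in every dimension \cite{Bor}, and by residual finiteness they have finite covers of arbitrarily large injectivity radius. We may therefore choose $N$ so that this set and the nonconstant part of $S_0$ embed in $M$, over a proper ball in $N$.

Fix $b_0<b_1<b_2<b_3$ and $\hat t\in(f_0(b_1),f_0(b_2))$. Choose smooth functions $f_-<f_0<f_+$ on $[b_0,b_3]$ with $f_+(b_1)<\hat t<f_-(b_2)$, and with $f_-<0$ and $f_+>V_0+\hat t$ at both endpoints.

Suppose the flow is smooth up to $t_*=\hat t/m$. It stays in $\{0<r<a\}$. By \eqref{V} and the maximum principle,
\[
f_-(b)-Ct<V+mt<f_+(b)+Ct\quad\text{on }S(t)\cap\{b_0\le b\le b_3\},
\]
with $C$ independent of $m$. For large $m$ the right inequality shows that $S(t_*)$ misses $\{b=b_1\}$. The left one shows that the point $(o,b_2)$, which starts below $S_0$, is not reached by time $t_*$.

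As in Lemma \ref{top}, $S(t_*)$ therefore has a point in $\{b>b_1\}$. Being connected, it lies in that set. This is impossible, since $S(t_*)$ projects onto $N$. Hence $\ta_s(a)\ge\sigma$.
\end{proof}

\subsection{Applications and remarks}\label{remarks}

\emph{De Sitter--Schwarzschild manifolds.} In \cite[\S3.5]{HZZ}, condition (C3) confines the convergence theorem to the region inside the photon sphere. Conditions (C1--2) hold, after normalisation, on the whole static region doubled across the inner horizon, and $h''(0)>0$. So Theorem \ref{main}(1) applies at every height, and Theorem \ref{main}(2) gives the sharp condition near the horizon.

\smallskip
\emph{A pointwise condition.} In the Fuchsian case $E=k'=h^{-2}$. For $\psi=\sqrt{1-c^2h^{-2}}$ with $0<c<1$ one finds
\[
\cQ\psi=(1-c^2)(1-\psi^2)h^{-2}\psi^{-3}>0 .
\]
Hence the pointwise condition $\ta>\tanh|u|$ is preserved and implies regularity.

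\smallskip
\emph{A gradient condition.} Let $h$ be even and assume (C0), (C3). For $w=h\sqrt{\phi(t)}$ and $\psi=w/\sqrt{1+w^2}$,
\[
(1+w^2)^{3/2}\cQ\psi=\Big(\frac{k'}{1+w^2}+E\Big)w-(m-1+2\psi^4)\frac{k^2}{w}\ge-(m+1)\frac{k^2}w .
\]
Take $\dot\phi=-2(m+1)k(R)^2-\eps e^{-t}$, with $R$ as in \eqref{ode}. Proposition \ref{comp} then shows that every graph with $|u|\le a$ and $|\nabla^Nu|^2<m/(2(m+1)\log h(a))$ is regular. Long time existence under this condition was proved for invariant graphs in \cite[Theorem 1]{FK}.

\smallskip
\emph{Warping functions which are not even.} Assume (C0), (C3), and let $N(R_\pm(t))$ be the flows of $N(\pm a)$. Replace $k(R)^2$ in \eqref{ode} by $k(R_+)^2+k(R_-)^2+\eps e^{-t}$ and let $\eps\to0$. This gives $\ta_*(a)\le\sigma_n(a)$, with $h(a)h(-a)$ in place of $h(a)$.

\smallskip
Two questions are not settled here: the exact value of $\ta_*(a)$ for a fixed $M$ and a fixed $a$, and whether $\ta_s(a)=\ta_*(a)$.

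\end{document}
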